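\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\qed}{\hfill ~$\square$\bigskip}
\newcommand{\proof}{\noindent{\bf Proof.} }

\begin{document}

\title{Short proofs for the domination game on trees\\ and spanning subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the domination game, Dominator and Staller build a dominating set of a graph $G$
by alternately playing vertices, each of which must dominate something new.
Dominator wants the set to be small and Staller wants it to be large. Its size under
optimal play is $\gamma_g(G)$ if Dominator begins and $\gamma_g'(G)$ if Staller begins.

Bre\v{s}ar, Klav\v{z}ar and Rall proved that every pair $(k,k+1)$, $k\ge 1$, occurs as
$(\gamma_g(T),\gamma_g'(T))$ for some tree $T$. In this note their theorem is derived
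directly from the rules of the game. The tree is a caterpillar, each player follows a
single rule, and one count settles both games for all $k$. Short proofs are also given
of their degree bound for trees and of their three theorems on spanning subgraphs,
two of which are strengthened.
\end{abstract}

\section{Introduction}

A vertex $v$ of a graph $G$ {\em dominates} the vertices of its closed neighborhood
$N[v]$. In the {\em domination game} of~\cite{bkr-2010}, two players called Dominator
and Staller play vertices of $G$ in turn. A move is legal if it dominates a vertex
that no earlier move dominated, and the game stops when every vertex is dominated.
Dominator tries to minimize the number of moves and Staller tries to maximize it.
Dominator moves first in {\em Game 1} and Staller moves first in {\em Game 2}. The
lengths of these games under optimal play are denoted by $\gamma_g(G)$ and
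$\gamma_g'(G)$, and $G$ is said to {\em realize} the pair $(\gamma_g(G),\gamma_g'(G))$.

The two numbers differ by at most one~\cite{bkr-2010,kwz-2013}, and Kinnersley, West
and Zamani~\cite{kwz-2013} showed that $\gamma_g(F)\le \gamma_g'(F)$ for every forest
$F$. A tree can therefore realize only a pair $(k,k)$ or $(k,k+1)$. Bre\v{s}ar,
Klav\v{z}ar and Rall~\cite[Theorem 3.1]{bkr-2013} proved that trees realize all pairs
of the second kind, and this theorem is our main subject. Their proof uses three
families of trees, one for each residue of $k$ modulo 3, and examines Staller's
possible replies in each. It relies on the Continuation Principle of~\cite{kwz-2013},
on the inequality $|\gamma_g-\gamma_g'|\le 1$, and on the values of several partially
dominated trees. For realizations by graphs other than trees see
Ko\v{s}mrlj~\cite{ko-2014}.

In Section~\ref{sec:pairs} we prove the theorem without any of these tools. The
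remaining sections treat the other results announced in the abstract
of~\cite{bkr-2013} and are not needed for that proof. In Section~\ref{sec:lower} we
give two lower bounds, one of them the degree bound for trees, and in
Section~\ref{sec:spanning} we compare a graph with its spanning subgraphs.
None of the proofs uses a result from the literature.

We write $N[P]$ for the union of the sets $N[p]$, $p\in P$. If these sets are pairwise
disjoint, then $P$ is a {\em 2-packing}. Each vertex of $P$ must eventually be
dominated, so for a 2-packing $P$ every completed game contains at least $|P|$ moves
in $N[P]$.

\section{Pairs realizable by caterpillars}
\label{sec:pairs}

It is a familiar idea that Staller can gain time by playing leaves. It is used
in~\cite[Section 2]{bkr-2013}, in connection with the degree bound, to show that a path
of order $t$ with many leaves at each vertex has game domination number $2t-1$; see
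also~\cite[Section 3]{variety}. For odd $k$ we take exactly such a caterpillar. For
even $k$ we add a pendant path of length 2, a device that is applied to a different
tree in~\cite[Section 3]{bkr-2013}. The point of the proof below is that these
caterpillars already give the whole theorem.

\begin{thm}
{\rm (\cite{bkr-2013})}
\label{thm:main}
Every pair $(k,k+1)$ with $k\ge 1$ is realized by a tree.
\end{thm}

\proof
Write $k=2t-1+\varepsilon$, where $t\ge 1$ and $\varepsilon\in\{0,1\}$. Take $t$
disjoint stars with $t+1$ leaves each, and join their centers into a path
$x_1\cdots x_t$. If $\varepsilon=1$, add two vertices $y,z$ and the edges $x_ty$ and
$yz$. Call the resulting tree $T$; see Figure~\ref{fig:tree}.

\begin{figure}[ht!]
\begin{center}
\begin{tikzpicture}[scale=1.0,style=thick]
\draw (2,0) -- (9,0);
\foreach \i in {1,2,3}
{
  \foreach \d in {-0.6,-0.2,0.2,0.6}
  {
    \draw (2*\i,0) -- (2*\i+\d,1);
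    \draw[fill=white] (2*\i+\d,1) circle (2pt);
  }
  \draw[fill=black] (2*\i-0.6,1) circle (2pt);
  \draw[fill=white] (2*\i,0) circle (2pt);
  \draw (2*\i,-0.35) node {$x_{\i}$};
}
\draw[fill=white] (7.5,0) circle (2pt);
\draw[fill=black] (9,0) circle (2pt);
\draw (7.5,-0.35) node {$y$};
\draw (9,-0.35) node {$z$};
\end{tikzpicture}
\end{center}
\caption{The tree $T$ for $k=6$, with the marked vertices in black}
\label{fig:tree}
\end{figure}

Let $q$ be the number of Staller's turns that precede Dominator's $t$th turn, so that
$q=t-1$ in Game 1 and $q=t$ in Game 2. We show that optimal play takes
$t+q+\varepsilon$ moves. This number is $k$ in Game 1 and $k+1$ in Game 2.

Dominator plays an unplayed center for as long as there is one. This takes at most $t$
of his turns. Before each of them Staller has made at most $q\le t$ moves, so the
center he chooses still has an undominated leaf and is a legal move. Thus all centers
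are played within the first $t+q$ moves. After that only $z$, if present, can be
undominated. Hence the game has at most $t+q+\varepsilon$ moves.

Staller marks one leaf of each star, and also $z$ if it is present. The marked vertices
form a 2-packing $P$ of size $t+\varepsilon$. In each of her first $q$ turns she plays
an undominated unmarked leaf. To see that she can, note that up to such a turn each
player has made at most $t-1$ moves. So some star contains no move of Dominator, and
Staller has played neither its center nor all of its $t$ unmarked leaves. One of these
leaves is therefore undominated; in particular, the game is not over. Her $q$ moves lie
outside $N[P]$, while at least $t+\varepsilon$ moves must be made in $N[P]$. Hence the
game has at least $t+q+\varepsilon$ moves.
\qed

The trees in~\cite{bkr-2013} have order linear in $k$, whereas ours have order
quadratic in $k$. The spare leaves are what allow Staller to follow one rule, whatever
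Dominator does.

\section{Two lower bounds}
\label{sec:lower}

Counting moves outside the neighborhood of a 2-packing also gives the following lemma,
which we will use twice in the next section.

\begin{lemma}
\label{lem:packings}
Let $P$ and $U$ be 2-packings of a graph $G$ such that $N[u]\not\subseteq N[P]$ for
every $u\in U$. Then $\gamma_g(G)\ge |P|+\lfloor |U|/2\rfloor$.
\end{lemma}

\proof
A move dominates at most one vertex of $U$. So at each of Staller's first
$\lfloor |U|/2\rfloor$ turns some $u\in U$ is undominated, and she can play a vertex of
$N[u]\setminus N[P]$. At least $|P|$ other moves are made in $N[P]$.
\qed

Next is the degree bound~\cite[Theorem 2.2]{bkr-2013}. The count is the original one,
but rooting the tree lets us describe Staller's move without residual graphs.

\begin{thm}
{\rm (\cite{bkr-2013})}
Every tree $T$ of order $n$ and maximum degree $\Delta$ satisfies
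$\gamma_g(T)\ge \lceil 2n/(\Delta+3)\rceil-1$.
\end{thm}

\proof
Root $T$, and let Staller always play an undominated vertex farthest from the root. Its
children are already dominated, so she dominates at most two new vertices. A round,
consisting of a move of Dominator and her reply (if any), thus dominates at most
$\Delta+3$ new vertices. If Dominator plays optimally, there are at most
$(\gamma_g(T)+1)/2$ rounds. Hence $2n\le(\gamma_g(T)+1)(\Delta+3)$.
\qed

\section{Spanning trees and spanning subgraphs}
\label{sec:spanning}

We begin with~\cite[Theorem 4.5]{bkr-2013}. Our graph is a pared-down version of the
one used there, with one branching vertex instead of two and one extra edge per path
instead of five. The strategies follow the same ideas as the original ones.

\begin{thm}
{\rm (\cite{bkr-2013})}
For every $\ell\ge 1$, some graph $G$ has a spanning tree $T$ with
$\gamma_g(T)\le\gamma_g(G)-\ell$.
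\end{thm}

\proof
Let $m=2\ell+2$. Form $T$ from a vertex $x$ by attaching a leaf $w_i$ and a pendant
path $xa_ib_ic_id_ie_i$ for each $i\in\{1,\ldots,m\}$. Form $G$ by adding the $m$ edges
$w_id_i$.

On $T$, Dominator opens with $x$, which leaves only the vertices $b_i,c_i,d_i,e_i$
undominated. He then answers $a_i$, $b_i$ or $c_i$ with $d_i$, and he answers $d_i$ or
$e_i$ with $c_i$. Each answer is legal and completes the domination of the $i$th path,
so Staller must open a new path at every turn. Thus $\gamma_g(T)\le 2m+1$.

On $G$, apply Lemma~\ref{lem:packings} with $P=\{b_1,e_1,\ldots,b_m,e_m\}$ and
$U=\{d_1,\ldots,d_m\}$. Since $w_i\in N[d_i]\setminus N[P]$, we obtain
$\gamma_g(G)\ge 2m+\ell+1$.
\qed

The last two theorems come from one family. For positive integers $m,c,n$, arrange
$m(c+n)$ vertices in $m$ rows and $c+n$ columns. Call the first $c$ columns {\em inner}
and the other $n$ columns {\em outer}. In the graph $H(m,c,n)$, two vertices are
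adjacent if they lie in the same row or if both lie in inner columns. The graph $H_m$
of~\cite[Theorem 4.2]{bkr-2013} is $H(m,2,m)$, and as for that graph,
\begin{equation}
\label{eq:rows}
\gamma_g(H(m,c,n))=m.
\end{equation}
Indeed, an outer column is a 2-packing of size $m$. On the other hand, if Dominator
opens in an inner column, then all inner columns are dominated, and no row can be
played twice.

The next result is~\cite[Theorem 4.4]{bkr-2013} with $r$ in place of $r-1$.

\begin{thm}
For $r\ge 1$, every spanning tree $T$ of $G=H(2r,1,2)$ satisfies
$\gamma_g(T)\ge\gamma_g(G)+r$.
\end{thm}

\proof
The $i$th row is a triangle that is joined to the rest of $G$ only through its inner
vertex $v_i$. So $T$ induces a path $p_iq_iw_i$ on this row, and we may assume that
$p_i\ne v_i$. Let $u_i$ be the vertex of the row other than $p_i$ and $v_i$. In $T$ we
have $N[p_i]=\{p_i,q_i\}$, while $N[u_i]$ lies in the row and contains $w_i$.
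Lemma~\ref{lem:packings}, with $P=\{p_1,\ldots,p_{2r}\}$ and $U=\{u_1,\ldots,u_{2r}\}$,
gives $\gamma_g(T)\ge 3r$. By~\eqref{eq:rows}, $\gamma_g(G)=2r$.
\qed

Finally, \cite[Theorem 4.2]{bkr-2013} provides, for $m\ge3$, a 3-connected graph $G$
and a 2-connected spanning subgraph $H$ with $\gamma_g(H)=m$ and $\gamma_g(G)\ge 2m-2$.
We gain one move and allow any connectivity. Our $G$ is a variant of the Cartesian
product of two complete graphs, that is, of the line graph of a complete bipartite
graph; the game on such line graphs was studied by Tananyan~\cite{ta-2014}.

\begin{thm}
For $m\ge 2$ and $c\ge 1$, some $c$-connected graph $G$ has a $c$-connected spanning
subgraph $H$ with $\gamma_g(H)=m$ and $\gamma_g(G)\ge 2m-1$.
\end{thm}

\proof
Let $H=H(m,c,2m-1)$, so that $\gamma_g(H)=m$ by~\eqref{eq:rows}. Form $G$ by making each
outer column a clique. Deleting fewer than $c$ vertices leaves an inner vertex in every
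row, so both graphs are $c$-connected.

Call a row or column {\em free} if none of its vertices has been played. On $G$,
Staller answers each of Dominator's first $m-1$ moves in the same row and in a free
outer column. After any number of moves up to $2m-2$ there are then a free row and a
free outer column, and a vertex that lies in a free row and a free outer column is
undominated. Hence her answers are legal, and the game is not over after $2m-2$ moves.
\qed

The value $2m-1$ is best possible, since $\gamma_g(G)\le 2\gamma_g(H)-1$ for every
spanning subgraph $H$ of a graph $G$~\cite[Proposition 4.1]{bkr-2013}.

\begin{thebibliography}{9}

\bibitem{variety}
B.~Bre\v{s}ar, Cs.~Bujt\'as, T.~Gologranc, S.~Klav\v{z}ar, G.~Ko\v{s}mrlj, T.~Marc,
B.~Patk\'os, Zs.~Tuza, M.~Vizer,
The variety of domination games, arXiv:1807.02695.

\bibitem{bkr-2010}
B.~Bre\v{s}ar, S.~Klav\v{z}ar, D.~F.~Rall,
Domination game and an imagination strategy,
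SIAM J. Discrete Math. 24 (2010) 979--991.

\bibitem{bkr-2013}
B.~Bre\v{s}ar, S.~Klav\v{z}ar, D.~F.~Rall,
Domination game played on trees and spanning subgraphs,
Discrete Math. 313 (2013) 915--923; arXiv:1210.0524.

\bibitem{kwz-2013}
W.~B.~Kinnersley, D.~B.~West, R.~Zamani,
Extremal problems for game domination number,
SIAM J. Discrete Math. 27 (2013) 2090--2107.

\bibitem{ko-2014}
G.~Ko\v{s}mrlj,
Realizations of the game domination number,
J. Comb. Optim. 28 (2014) 447--461.

\bibitem{ta-2014}
H.~G.~Tananyan,
Domination games played on line graphs of complete multipartite graphs,
arXiv:1405.0087.

\end{thebibliography}

\end{document}
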